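\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\rD}{{\mathsf D}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title{A Short Proof of the Central Limit Theorem \\ for Mean-Field Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

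\begin{abstract}
We give an elementary proof of the central limit theorem of Ben Arous,
Kirkpatrick and Schlein for bosons in the mean-field regime, including
Coulomb interactions. We transport a rank-two observable back to the
initial time and show that its characteristic function is almost constant
along the way. A single estimate on pairs of particles controls both this
transport and the expected number of particles outside the condensate.
The many-body wave function is never approximated, and no bound on its
kinetic energy is needed. The proof covers all initial orbitals in $H^1$
and all bounded observables.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The state of $N \geq 2$ bosons in $\bR^3$ is a unit vector in
$L^2_s(\bR^{3N})$, the space of square integrable functions that are
invariant under permutations of the particles. In the mean-field regime,
it evolves under the Hamiltonian
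\begin{equation}\label{eq:ham}
H_N = T + W, \qquad T = \sum_{j=1}^N -\Delta_{x_j}, \qquad
W = \frac{1}{N} \sum_{i<j} V(x_i - x_j).
\end{equation}
The coupling constant has been absorbed into $V$. As always for identical
particles, $V$ is real and even. We assume throughout that
$V^2 \leq D(1-\Delta)$ for some $D>0$, that is,
\begin{equation}\label{eq:V}
\| V u \|^2 \leq D \| u \|_{H^1}^2 \qquad \text{for all } u \in H^1(\bR^3).
\end{equation}
By Hardy's inequality, this allows $V(x) = \pm 1/|x|$. It implies that $W$
is bounded from $H^1(\bR^{3N})$ to $L^2(\bR^{3N})$. By the Kato--Rellich
theorem, $H_N$ is therefore self-adjoint on $H^2$, with form domain $H^1$.

Given $\ph \in H^1(\bR^3)$ with $\|\ph\|=1$, let
$\psi_{N,t} = e^{-iH_N t}\ph^{\otimes N}$. For large $N$, most particles
in the state $\psi_{N,t}$ occupy the solution of the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t \ph_t = -\Delta \ph_t + (V * |\ph_t|^2)\ph_t, \qquad \ph_0 = \ph .
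\end{equation}
This has been proven through the BBGKY hierarchy \cite{Sp,EY}, through
coherent states \cite{He,GV,RS,CLS}, and by counting the particles
orthogonal to $\ph_t$ \cite{P,KP}.

These results can be read as a law of large numbers. Let $O$ be a bounded
self-adjoint operator on $L^2(\bR^3)$, and let $O^{(j)}$ be its action on
the $j$-th particle. Then $N^{-1}\sum_j O^{(j)}$, with the law given by its
spectral measure in $\psi_{N,t}$, converges in probability to
$\langle \ph_t, O\ph_t\rangle$. Ben Arous, Kirkpatrick and Schlein
\cite{BKS} determined the fluctuations. For $\ph \in H^2$ and
$\|\nabla O (1-\Delta)^{-1/2}\| < \infty$, they proved that
\begin{equation}\label{eq:obs}
\cO_t = \frac{1}{\sqrt N}\sum_{j=1}^N
\left( O^{(j)} - \langle \ph_t, O \ph_t\rangle \right)
\end{equation}
is asymptotically Gaussian, with a variance given by a Bogoliubov
transformation. Their proof computes all moments of $\cO_t$. It relies on
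coherent states, on a regularization of $V$, and on bounds for the kinetic
energy and for high powers of the number of fluctuations.

Buchholz, Saffirio and Schlein \cite{BSS} later used coherent states and
characteristic functions to obtain a multivariate version with rates.
Another route starts from a norm approximation of $\psi_{N,t}$ by the
Bogoliubov dynamics, such as those of \cite{LNS,MPP}; it is followed in
\cite{R} for $N$-dependent singular potentials. See also \cite{Bh} for
uniformity in time. These approaches first compare the many-body evolution
with a quadratic one, and then evaluate the observable in the limit.

In the next sections, we prove the theorem of \cite{BKS} without such a
comparison. We replace $O - \langle \ph_t, O\ph_t\rangle$ by an operator
$B_t$ of rank two, and we let it evolve backwards, by the linearized
Hartree equation, into a family $B_s$. The characteristic function of
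$N^{-1/2}\sum_j B_s^{(j)}$ in the state $\psi_{N,s}$ then has an
$s$-derivative of order $N^{-1/2}$. At $s=0$ it is the characteristic
function of a rescaled sum of $N$ fair coin tosses.

Three facts keep the argument short. First, the commutator of $B_s$ with
the interaction is bounded, so the singularity of $V$ causes no
difficulty. Second, the exponentials involved are tensor powers of
one-particle unitaries, so their effect on the number of excited particles
follows from the triangle inequality. Third, the errors are estimated as
sesquilinear forms, so we only need the \emph{expectation} of this number.
That expectation is controlled by the same proposition which controls the
errors.

Several ingredients come from earlier work. The closest is the large
deviation analysis of Kirkpatrick, Rademacher and Schlein \cite{KRS} and
of Rademacher and Seiringer \cite{RaS}. These authors remove the part of
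$O$ acting only on excited particles, and they interpolate the moment
generating function along a backward linear equation, which also gives the
variance. They work in the Fock space of excitations, with $\ph \in H^4$,
and use commutator expansions. We apply this interpolation idea to unitary
exponentials on the $N$-particle space. The proof of Lemma~\ref{lm:pair}
is the symmetrization argument of Pickl's counting method \cite{P,KP}, and
the bound \eqref{eq:pickl} is known from there; we prove both below. For
classical particles, the description of fluctuations by the linearized
mean-field equation goes back to Braun and Hepp \cite{BH}, and a backward
duality method for fluctuations is developed in \cite{DJ}.

\section{Linearized dynamics and Bogoliubov transformations}
\label{sec:lin}

We begin with the objects that determine the variance. Inner products are
antilinear in the first argument. Since the $H^1$ norm is translation
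invariant, \eqref{eq:V} gives
\begin{equation}\label{eq:conv}
\| V^2 * |u|^2 \|_\infty \leq D \|u\|_{H^1}^2, \qquad
\| V * (uv) \|_\infty \leq \sqrt{D}\, \|u\|_{H^1}\|v\| .
\end{equation}
Applying the second bound to both terms of
$\nabla (V*(uv)) = V*(u\nabla v) + V*(v\nabla u)$, we also find
\begin{equation}\label{eq:tri}
\| (V*(uv))\, w \|_{H^1} \leq C \|u\|_{H^1}\|v\|_{H^1}\|w\|_{H^1}.
\end{equation}
It is standard that \eqref{eq:hartree} has a unique solution in
$C(\bR;H^1)$, and that $\|\ph_s\| = 1$ for all $s$; see, for instance,
\cite[Section 1]{LNS}. Local existence follows from \eqref{eq:tri}, and
global existence from \eqref{eq:conv} and the conservation of mass and
energy. We write
\[ p_s = |\ph_s\rangle\langle \ph_s|, \qquad q_s = 1-p_s, \qquad
m_s = V*|\ph_s|^2 , \]
and we introduce the real-linear operator
\begin{equation}\label{eq:R}
R_s f = m_s f + \big( V * (\ol{\ph}_s f - \ph_s \ol{f}) \big)\ph_s .
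\end{equation}
Note that $R_s \ph_s = m_s\ph_s$. For fixed $t \in \bR$, we consider the
final value problem
\begin{equation}\label{eq:lin}
i\partial_s f_s = -\Delta f_s + R_s f_s, \qquad f_t = F .
\end{equation}
It says that $-if_s$ solves the linearization of \eqref{eq:hartree} around
$\ph_s$.

It is convenient to differentiate in the interaction picture. For vectors
$u_s$ and bounded operators $A_s$, we set
\[ \rD u_s = e^{is\Delta}\,\partial_s \big(e^{-is\Delta} u_s\big), \qquad
\rD A_s = e^{is\Delta}\,\partial_s
\big(e^{-is\Delta} A_s e^{is\Delta}\big)\, e^{-is\Delta}, \]
with derivatives taken in the $L^2$ norm and in the operator norm,
respectively. On the $N$-particle space we use the same notation, with $T$
in place of $-\Delta$. The product rules
\[ \rD (Au) = (\rD A)u + A\,\rD u, \quad
\rD\, |u\rangle\langle v| = |\rD u\rangle\langle v| + |u\rangle\langle \rD v|,
\quad
\partial_s \langle u,v\rangle = \langle \rD u,v\rangle + \langle u,\rD v\rangle \]
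are immediate. By Duhamel's formula, our three evolution equations become
\begin{equation}\label{eq:D}
\rD \psi_{N,s} = -iW\psi_{N,s}, \qquad \rD \ph_s = -i m_s\ph_s, \qquad
\rD f_s = -iR_s f_s .
\end{equation}
The first two right-hand sides are continuous in $L^2$, because
$\psi_{N,s}$ and $\ph_s$ are continuous in $H^1$. The third equation is
the sense in which we solve \eqref{eq:lin}.

\begin{lemma}\label{lm:lin}
For every $F \in L^2(\bR^3)$, \eqref{eq:lin} has a unique solution
$f \in C(\bR;L^2)$, and $G_t F := f_0$ defines a bounded real-linear map
on $L^2(\bR^3)$. If $F \in H^1$, then $f \in C(\bR;H^1)$. The function
$c_s = \langle \ph_s, f_s\rangle$ is continuously differentiable, and its
imaginary part is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:conv} and \eqref{eq:tri}, $R_s$ is bounded both on $L^2$ and
on $H^1$, and it depends continuously on $s$. Hence the linear equation
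for $e^{-is\Delta}f_s$ is solved by Picard iteration in either space.
Since $V$ is even, \eqref{eq:D} gives
\[ \dot c_s = i\langle m_s\ph_s, f_s\rangle - i\langle \ph_s, R_s f_s\rangle
= -i \int m_s \,(\ol{\ph}_s f_s - \ph_s \ol{f}_s)\, dx \in \bR . \qedhere \]
\end{proof}

In \cite{BKS}, the variance is written in another notation, which we now
recall. Let $\cF$ be the bosonic Fock space over $L^2(\bR^3)$, with
creation and annihilation operators $a^*(f)$, $a(f)$, number operator
$\cN$, and kinetic energy $\cK = d\Gamma(-\Delta)$. Put
$\cL_\infty(s) = \cK + \cQ_s$, where
\begin{equation}\label{eq:Q}
\cQ_s = d\Gamma(M_s) + \frac12 \int dx\, dy
\left( k_s(x,y)\, a_x^* a_y^* + \ol{k_s(x,y)}\, a_x a_y \right),
\end{equation}
\[ M_s f = m_s f + (V*(\ol{\ph}_s f))\ph_s, \qquad
k_s(x,y) = V(x-y)\ph_s(x)\ph_s(y). \]
Let $\cU_\infty(s;0)$ be the unitary propagator defined by
$i\partial_s \cU_\infty(s;0) = \cL_\infty(s)\,\cU_\infty(s;0)$ and
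$\cU_\infty(0;0)=1$; see \cite[Proposition 4.1]{GV} and
\cite[Sections 3--4]{LNS}. With $Jf = \ol f$ and
$A(f,g) = a(f) + a^*(\ol g)$, the Bogoliubov transformation $\Theta(t;0)$
on $L^2 \oplus L^2$ and its blocks $U(t;0)$, $V(t;0)$ are defined by
\begin{equation}\label{eq:Theta}
\begin{gathered}
\cU_\infty^*(t;0)\, A(f,g)\, \cU_\infty(t;0) = A(\Theta(t;0)(f,g)), \\
\Theta(t;0) = \begin{pmatrix} U(t;0) & JV(t;0)J \\ V(t;0) & JU(t;0)J \end{pmatrix}.
\end{gathered}
\end{equation}
The next proposition translates between the two descriptions.

\begin{proposition}\label{prop:bog}
For all $F \in L^2(\bR^3)$ we have
$\Theta(t;0)(F,JF) = (G_tF, JG_tF)$. In particular,
$G_t F = U(t;0)F + JV(t;0)F$.
\end{proposition}

This relation is known; compare \cite[Section 2]{BKS} and \cite{RaS}. We
prove it in Section~\ref{sec:bog}. It does not involve $N$, and it serves
only to write the variance as in \cite{BKS}. Fock space is not used
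anywhere else.

\section{The Central Limit Theorem}
\label{sec:CLT}

\begin{theorem}\label{thm:CLT}
Assume \eqref{eq:V}. Let $\ph \in H^1(\bR^3)$ with $\|\ph\|=1$, let $O$ be
a bounded self-adjoint operator on $L^2(\bR^3)$, and fix $t \in \bR$. As
$N \to \infty$, the law of $\cO_t$ in the state $\psi_{N,t}$ converges
weakly to the centered Gaussian law with variance
\begin{equation}\label{eq:var}
\begin{split}
\sigma_t^2 &= \| q_0 G_t O\ph_t \|^2 \\
&= \| U(t;0)O\ph_t + JV(t;0)O\ph_t \|^2
 - |\langle \ph, U(t;0)O\ph_t + JV(t;0)O\ph_t\rangle|^2 \\
&= \frac12 \left[ \big\| \Theta(t;0)(O\ph_t, JO\ph_t) \big\|^2
 - \Big| \Big\langle \Theta(t;0)(O\ph_t, JO\ph_t),
 \tfrac{1}{\sqrt2}(\ph,\ol\ph) \Big\rangle \Big|^2 \right].
\end{split}
\end{equation}
If $O\ph_t \in H^1(\bR^3)$, there is a constant $C$, independent of $N$
and of $\lambda \in \bR$, such that
\begin{equation}\label{eq:rate}
\left| \langle \psi_{N,t}, e^{i\lambda \cO_t}\psi_{N,t}\rangle
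- e^{-\lambda^2\sigma_t^2/2} \right|
\leq \frac{C\,|\lambda|(1+|\lambda|)^2}{\sqrt N}.
\end{equation}
\end{theorem}

A Gaussian law with variance zero is understood as the point mass at the
origin. Theorem~\ref{thm:CLT} contains the main result of \cite{BKS},
Theorem 3.1 there. The hypotheses of that result imply $O\ph_t \in H^1$,
so they also yield \eqref{eq:rate}. Dividing \eqref{eq:rate} by
$|\lambda|$ and letting $\lambda \to 0$, we obtain
$|\langle \psi_{N,t}, \cO_t \psi_{N,t}\rangle| \leq CN^{-1/2}$. In this
case the theorem therefore also holds if $\cO_t$ is centered at its exact
mean. Convergence of higher moments, an intermediate step in \cite{BKS},
is neither used nor proven here.

We deduce the theorem from the following estimate on characteristic
functions.

\begin{lemma}\label{lm:char}
In the setting of Theorem~\ref{thm:CLT}, let $F \in H^1(\bR^3)$ satisfy
$\langle \ph_t, F\rangle \in \bR$ and $\|F - O\ph_t\| \leq 1$. Then
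\[ \left| \langle \psi_{N,t}, e^{i\lambda \cO_t}\psi_{N,t}\rangle
- e^{-\lambda^2 \|q_0G_tF\|^2/2} \right|
\leq |\lambda|(1+|\lambda|)^2
\left( C\|F - O\ph_t\| + \frac{C_F}{\sqrt N} \right). \]
Both constants are independent of $N$ and $\lambda$, and $C$ is also
independent of $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
The number $\langle \ph_t, O\ph_t\rangle$ is real. If $O\ph_t \in H^1$, we
can therefore take $F = O\ph_t$, which gives \eqref{eq:rate}. In general,
we approximate $q_tO\ph_t$ in $L^2$ by functions $u \in H^1$, and we take
$F = q_t u + \langle \ph_t,O\ph_t\rangle\ph_t$. Let first $N \to \infty$
and then $F \to O\ph_t$. Since $G_t$ is bounded on $L^2$, the
characteristic function of $\cO_t$ converges pointwise to
$e^{-\lambda^2\sigma_t^2/2}$. L\'evy's continuity theorem gives the
convergence in distribution.

The second line of \eqref{eq:var} follows from
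Proposition~\ref{prop:bog}. With $f_0 = G_tO\ph_t$, the third line equals
$\|f_0\|^2 - (\mathrm{Re}\,\langle \ph,f_0\rangle)^2$. This agrees with
the first two, because $\langle \ph,f_0\rangle$ is real by
Lemma~\ref{lm:lin}.
\end{proof}

\section{Key bounds on one-particle observables}
\label{sec:bds}

In this section and the next, $F$ is as in Lemma~\ref{lm:char}, $f_s$
solves \eqref{eq:lin}, and $s$ lies between $0$ and $t$. Constants $C$ may
depend on $V,\ph,O,t$, and constants $C_F$ also on $F$. Neither depends on
$N$, $\lambda$ or $s$. We define
\[ g_s = q_s f_s = f_s - c_s\ph_s, \qquad
B_s = |g_s\rangle\langle \ph_s| + |\ph_s\rangle\langle g_s| . \]
By Lemma~\ref{lm:lin}, $c_s$ is real. Hence \eqref{eq:D} implies
\begin{equation}\label{eq:g}
\rD g_s + iR_s g_s = -\dot c_s\,\ph_s, \qquad
\|g_s\|_{H^1} + \|\rD g_s\| \leq C_F .
\end{equation}
For $\Psi \in L^2_s(\bR^{3N})$, we measure the number of excited particles
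by the norm
\[ \tn{\Psi}_s^2 = \|\Psi\|^2 + N\|q_s^{(1)}\Psi\|^2
= \Big\langle \Psi, \Big( 1 + \sum_{j=1}^N q_s^{(j)} \Big)\Psi \Big\rangle . \]
The only many-body inequality we need is the following one.

\begin{lemma}\label{lm:pair}
Let $K$ be a bounded self-adjoint operator on $L^2(\bR^6)$ such that
$K(\ph_s\otimes\ph_s)$ lies in the range of $q_s \otimes q_s$. Denote by
$K^{(ij)}$ its action on the particles $i$ and $j$. Then
\[ (N-1)\,|\langle \Phi, K^{(12)}\Psi\rangle|
\leq 4\|K\|\, \tn{\Phi}_s \tn{\Psi}_s
\qquad \text{for all } \Phi,\Psi \in L^2_s(\bR^{3N}). \]
\end{lemma}

\begin{proof}
We omit the index $s$, and we put $P = p^{(1)}p^{(2)}$ and
$Q = q^{(1)}q^{(2)}$. By assumption $K^{(12)}P = QK^{(12)}P$, and so
\[ K^{(12)} = (1-P)K^{(12)}(1-P) + QK^{(12)}P + PK^{(12)}Q . \]
Since $1-P \leq q^{(1)}+q^{(2)}$, the first term contributes at most
\[ 2(N-1)\|K\|\,\|q^{(1)}\Phi\|\,\|q^{(1)}\Psi\|
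\leq 2\|K\|\,\tn{\Phi}\,\tn{\Psi} . \]
For the second term, let $\xi_j = q^{(j)}K^{(1j)}p^{(1)}p^{(j)}\Psi$ for
$j = 2,\dots,N$. By symmetry,
\[ (N-1)\langle \Phi, QK^{(12)}P\Psi\rangle
= \Big\langle q^{(1)}\Phi, \sum_{j=2}^N \xi_j \Big\rangle . \]
Clearly $\|\xi_j\| \leq \|K\|\|\Psi\|$. For $j \neq k$, the projection
$q^{(k)}$ commutes with all operators in the definition of $\xi_j$, so
\[ |\langle \xi_j,\xi_k\rangle|
= |\langle q^{(k)}\xi_j, q^{(j)}\xi_k\rangle|
\leq \|K\|^2\|q^{(1)}\Psi\|^2 . \]
It follows that $\|\sum_j \xi_j\|^2 \leq (N-1)\|K\|^2\tn{\Psi}^2$. Thus
the second term contributes at most $\|K\|\,\tn{\Phi}\,\tn{\Psi}$. The
third term is the adjoint of the second and obeys the same bound.
\end{proof}

We apply this to the Heisenberg derivative of $\sum_j A_s^{(j)}$, namely
\begin{equation}\label{eq:cR}
\cR_s(A) = \sum_{j=1}^N (\rD A_s)^{(j)}
+ i\Big[ W, \sum_{j=1}^N A_s^{(j)} \Big],
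\end{equation}
for the two families $A_s = q_s$ and $A_s = B_s$. In both cases
$A_s^{(j)}$ is bounded on $H^1(\bR^{3N})$, because $\ph_s, g_s \in H^1$.
Hence \eqref{eq:cR} is well defined on $H^1(\bR^{3N})$.

\begin{proposition}\label{prop:key}
The operators $\cR_s(q)$ and $\cR_s(B)$ extend to bounded operators. For
all $\Phi,\Psi \in L^2_s(\bR^{3N})$,
\[ |\langle \Phi, \cR_s(q)\Psi\rangle| \leq C\,\tn{\Phi}_s\tn{\Psi}_s, \qquad
|\langle \Phi, \cR_s(B)\Psi\rangle| \leq C_F\,\tn{\Phi}_s\tn{\Psi}_s . \]
\end{proposition}

\begin{proof}
Let $A$ be either family. In this proof we omit the index $s$, also on
$\ph_s$. With $V_{12} = V(x_1-x_2)$, we define on $L^2(\bR^6)$
\[ K = (\rD A)^{(1)} + (\rD A)^{(2)} + i\big[ V_{12}, A^{(1)}+A^{(2)} \big]. \]
By \eqref{eq:conv},
\[ \big\| V_{12}\,(|u\rangle\langle v|)^{(1)} \big\|
\leq \sqrt D\,\|u\|_{H^1}\|v\| . \]
Thus $V_{12}\,p^{(j)}$, $V_{12}B^{(j)}$ and their adjoints are bounded for
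$j=1,2$. Together with \eqref{eq:D} and \eqref{eq:g}, this shows that $K$
is bounded and self-adjoint. Moreover, $\|K\| + \|\rD A\|$ is at most $C$
for $A = q$, and at most $C_F$ for $A=B$. Counting pairs, we have
\[ \cR(A) = \frac1N\sum_{i<j}K^{(ij)} + \frac1N\sum_{j}(\rD A)^{(j)}, \]
and therefore
\[ \langle \Phi,\cR(A)\Psi\rangle
= \frac{N-1}{2}\langle \Phi,K^{(12)}\Psi\rangle
+ \langle \Phi,(\rD A)^{(1)}\Psi\rangle . \]
It remains to check the hypothesis of Lemma~\ref{lm:pair}. Since $K$
commutes with the exchange of the two particles, it suffices to show that
\[ \eta := \int dy\; \ol{\ph(y)}\, \big(K(\ph\otimes\ph)\big)(\,\cdot\,,y) \]
vanishes.

Let $b = A\ph$, so that $b=0$ for $A=q$ and $b=g$ for $A=B$. In both
cases, using \eqref{eq:g} in the second,
\begin{equation}\label{eq:b}
\langle \ph,b\rangle = 0 \quad \text{for all } s, \qquad
\rD b + iRb \in \bC\,\ph .
\end{equation}
The four terms $V_{12}A^{(1)}$, $V_{12}A^{(2)}$, $-A^{(1)}V_{12}$ and
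$-A^{(2)}V_{12}$ of the commutator contribute to $\eta$, in this order,
\[ i\left[ mb + (V*(\ol\ph\, b))\ph - A(m\ph) - (V*(\ol b\,\ph))\ph \right]
= iRb - iA(m\ph). \]
Since $\rD b = (\rD A)\ph - iA(m\ph)$, we obtain
\[ \eta = \rD b + iRb + \langle \ph,(\rD A)\ph\rangle\,\ph . \]
By \eqref{eq:b}, $\eta$ is a multiple of $\ph$. On the other hand,
\[ \langle \ph,\eta\rangle
= \langle \ph\otimes\ph, K(\ph\otimes\ph)\rangle
= 2\big\langle \ph, (\rD A + i[m,A])\ph\big\rangle
= 2\,\partial_s\langle \ph,A\ph\rangle = 0 . \]
Hence $\eta=0$.
\end{proof}

The case $A=q$ controls the number of excitations in $\psi_{N,s}$. Indeed,
by \eqref{eq:D},
\[ \left| \partial_s \tn{\psi_{N,s}}_s^2 \right|
= |\langle \psi_{N,s},\cR_s(q)\psi_{N,s}\rangle|
\leq C\,\tn{\psi_{N,s}}_s^2 . \]
Since $\tn{\ph^{\otimes N}}_0 = 1$, Gronwall's lemma gives
\begin{equation}\label{eq:pickl}
\tn{\psi_{N,s}}_s \leq C .
\end{equation}
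This bound survives multiplication by the exponential of a fluctuation
observable.

\begin{lemma}\label{lm:exp}
Let $A$ be a bounded self-adjoint operator on $L^2(\bR^3)$, and let
$X = N^{-1/2}\sum_j A^{(j)}$. Then, for all $\mu \in \bR$,
\[ \tn{e^{i\mu X}\psi_{N,s}}_s \leq C\,(1+|\mu|\|A\|). \]
\end{lemma}

\begin{proof}
We have $e^{i\mu X} = (e^{i\mu A/\sqrt N})^{\otimes N}$. The factors
acting on the particles $2,\dots,N$ are unitary and commute with
$q_s^{(1)}$. Hence
\[ \|q_s^{(1)}e^{i\mu X}\psi_{N,s}\|
= \|q_s^{(1)}e^{i\mu A^{(1)}/\sqrt N}\psi_{N,s}\|
\leq \|q_s^{(1)}\psi_{N,s}\| + \frac{|\mu|\|A\|}{\sqrt N}, \]
and the claim follows from \eqref{eq:pickl}.
\end{proof}

\section{Computation of the characteristic function}
\label{sec:char}

We now prove Lemma~\ref{lm:char}. Let
\[ X_s = \frac{1}{\sqrt N}\sum_{j=1}^N B_s^{(j)}, \qquad
\chi(s) = \langle \psi_{N,s}, e^{i\lambda X_s}\psi_{N,s}\rangle . \]
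We compare the characteristic function of $\cO_t$ with $\chi(t)$, then
$\chi(t)$ with $\chi(0)$, and finally $\chi(0)$ with the Gaussian.

\medskip
{\it Step 1: reduction to rank two.} Put
$O_c = O - \langle \ph_t,O\ph_t\rangle$ and $h = q_t(O\ph_t - F)$. Since
$p_tO_cp_t = 0$ and $g_t = q_tF$,
\[ O_c - B_t = q_tO_cq_t + |h\rangle\langle\ph_t| + |\ph_t\rangle\langle h| . \]
The first term has a factor $q_t$ on both sides, and each of the other two
has one on one side. For symmetric $\Phi,\Psi$, it follows that
\[ |\langle \Phi,(\cO_t - X_t)\Psi\rangle|
= \sqrt N\,|\langle \Phi,(O_c-B_t)^{(1)}\Psi\rangle|
\leq \left( \frac{\|O_c\|}{\sqrt N} + 2\|h\| \right)\tn{\Phi}_t\tn{\Psi}_t . \]
We insert this into the identity
\[ e^{i\lambda\cO_t} - e^{i\lambda X_t}
= i\lambda\int_0^1 d\theta\;
e^{i(1-\theta)\lambda\cO_t}\,(\cO_t - X_t)\,e^{i\theta\lambda X_t}, \]
choosing $\Phi = e^{-i(1-\theta)\lambda\cO_t}\psi_{N,t}$ and
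$\Psi = e^{i\theta\lambda X_t}\psi_{N,t}$. Since
$\|B_t\| = \|g_t\| \leq \|O\|+1$, Lemma~\ref{lm:exp} yields
\begin{equation}\label{eq:step1}
\left| \langle \psi_{N,t},e^{i\lambda\cO_t}\psi_{N,t}\rangle - \chi(t) \right|
\leq C|\lambda|(1+|\lambda|)^2\left( \|F-O\ph_t\| + N^{-1/2} \right).
\end{equation}

\medskip
{\it Step 2: transport to time zero.} By \eqref{eq:D}, $\chi$ is
continuously differentiable, with
\[ \chi'(s) = \big\langle \psi_{N,s},
\big( \rD e^{i\lambda X_s} + i[W,e^{i\lambda X_s}] \big)\psi_{N,s}\big\rangle . \]
Both $\rD$ and $i[W,\cdot\,]$ are derivations, and so
\[ \rD e^{i\lambda X_s} + i[W,e^{i\lambda X_s}]
= i\lambda\int_0^1 d\theta\; e^{i(1-\theta)\lambda X_s}
\big( \rD X_s + i[W,X_s] \big) e^{i\theta\lambda X_s} . \]
For $\rD$, this is the usual formula for the derivative of the exponential
of a bounded operator. For the commutator, it follows by differentiating
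$e^{i(1-\theta)\lambda X_s}We^{i\theta\lambda X_s}$ in $\theta$ on
$H^1(\bR^{3N})$. This is legitimate because $X_s$ is bounded on $H^1$ and
on $L^2$, and $W$ is bounded from $H^1$ to $L^2$. Recalling \eqref{eq:cR},
we arrive at
\[ \chi'(s) = \frac{i\lambda}{\sqrt N}\int_0^1 d\theta\,
\Big\langle e^{-i(1-\theta)\lambda X_s}\psi_{N,s},\;
\cR_s(B)\, e^{i\theta\lambda X_s}\psi_{N,s} \Big\rangle . \]
Proposition~\ref{prop:key} and Lemma~\ref{lm:exp} now give
\begin{equation}\label{eq:step2}
|\chi(t)-\chi(0)| \leq \frac{C_F|\lambda|(1+|\lambda|)^2}{\sqrt N}.
\end{equation}

\medskip
{\it Step 3: the initial time.} We have $B_0\ph = g_0$ and
$B_0g_0 = \|g_0\|^2\ph$, with $g_0 \perp \ph$. Since
$\psi_{N,0} = \ph^{\otimes N}$,
\[ \chi(0) = \big\langle \ph, e^{i\lambda B_0/\sqrt N}\ph\big\rangle^N
= \cos^N\big( \lambda\|g_0\|/\sqrt N \big). \]
Using $|\cos y - e^{-y^2/2}| \leq |y|^3$, and
$|\alpha^N-\beta^N| \leq N|\alpha-\beta|$ for $|\alpha|,|\beta| \leq 1$,
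we conclude that
\begin{equation}\label{eq:step3}
\left| \chi(0) - e^{-\lambda^2\|g_0\|^2/2} \right|
\leq \frac{|\lambda|^3\|g_0\|^3}{\sqrt N}.
\end{equation}
As $g_0 = q_0G_tF$, the sum of \eqref{eq:step1}, \eqref{eq:step2} and
\eqref{eq:step3} proves Lemma~\ref{lm:char}. \qed

\section{Identification of the Bogoliubov transformation}
\label{sec:bog}

It remains to prove Proposition~\ref{prop:bog}. The proof is a commutator
computation, preceded by a check of domains.

By \eqref{eq:conv}, $\|M_s\|$ and $\|k_s\|_{L^2(\bR^6)}$ are bounded for
$s$ between $0$ and $t$. The pair creation term in \eqref{eq:Q} maps the
$n$-particle sector to the $(n+2)$-particle sector, with norm at most
$(n+2)\|k_s\|/2$. In particular,
$\|\cQ_s\Psi\| \leq C\|(\cN+1)\Psi\|$.

Let $\Phi,\Psi \in \cF$ have finitely many nonzero components, and write
$\Phi_s = \cU_\infty(s;0)\Phi$ and $\Psi_s = \cU_\infty(s;0)\Psi$. We use
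only two properties of $\cU_\infty$. It is unitary, and its defining
equation holds on each sector in the interaction picture:
\begin{equation}\label{eq:sector}
\rD\Psi_s^{(n)} = -i(\cQ_s\Psi_s)^{(n)} .
\end{equation}
The right-hand side involves three components of $\Psi_s$, through bounded
operators. Hence the integrated form of \eqref{eq:sector} extends from any
dense set of initial data to all of $\cF$.

We first bound $\|(\cN+1)\Psi_s\|$. For an integer $L \geq 1$, let
$w(n) = \min(n+1,L)^2$. This weight is nondecreasing and satisfies
$(n+2)(w(n+2)-w(n)) \leq 16\,w(n)$. Since $w$ is eventually constant and
$\|\Psi_s\|$ is conserved, only finitely many sectors enter the derivative
of $\langle \Psi_s,w(\cN)\Psi_s\rangle$. From \eqref{eq:sector} we find
\[ \begin{split}
|\partial_s\langle \Psi_s,w(\cN)\Psi_s\rangle|
&\leq \|k_s\|\sum_{n \geq 0}(n+2)\big(w(n+2)-w(n)\big)
\|\Psi_s^{(n)}\|\,\|\Psi_s^{(n+2)}\| \\
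&\leq 16\,\|k_s\|\,\langle \Psi_s,w(\cN)\Psi_s\rangle .
\end{split} \]
By Gronwall's lemma and monotone convergence as $L \to \infty$,
$\|(\cN+1)\Psi_s\|$ is bounded for $s$ between $0$ and $t$. The same holds
for $\Phi_s$.

Next, let $\phi(f) = A(f,Jf) = a(f)+a^*(f)$. The canonical commutation
relations give
\[ [\cQ_s,\phi(f)] = a^*(v) - a(v), \qquad
v = M_sf - \int dy\; k_s(\cdot,y)\,\ol{f(y)} = R_sf . \]
In other words, $i[\cQ_s,\phi(f)] = \phi(iR_sf)$. This holds on vectors
with finitely many components and hence, by continuity, as an identity
between forms on the domain of $\cN$.

Now let $f_s$ solve \eqref{eq:lin}, with $F \in L^2$ arbitrary. We expand
$\langle \Phi_s,\phi(f_s)\Psi_s\rangle$ over the sectors and apply
\eqref{eq:sector}, using
$e^{is\cK}\phi(f)e^{-is\cK} = \phi(e^{-is\Delta}f)$. By Cauchy--Schwarz,
the absolute values of the derivatives of the summands add up to at most a
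constant times $\|(\cN+1)\Phi_s\|\,\|(\cN+1)\Psi_s\|$. We may therefore
integrate term by term, and we obtain
\[ \langle \Phi_t,\phi(F)\Psi_t\rangle - \langle \Phi,\phi(G_tF)\Psi\rangle
= \int_0^t ds\,\big\langle \Phi_s,\phi(\rD f_s + iR_sf_s)\Psi_s\big\rangle
= 0 , \]
where the last step is \eqref{eq:D}. The pair $(f,g)$ is determined by the
matrix elements of $A(f,g)$ between the vacuum and the one-particle
sector. Comparing with \eqref{eq:Theta}, we conclude that
$\Theta(t;0)(F,JF) = (G_tF,JG_tF)$. The first component of this identity
reads $U(t;0)F + JV(t;0)F = G_tF$. \qed

\end{document}
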